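\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
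\newcommand{\shP}{\mathcal{P}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\orb}{{\operatorname{orb}}}
\newcommand{\pure}{{\operatorname{pure}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfs}{\mathsf{s}}

\begin{document}

\title{Perverse Varieties and Batyrev--Borisov Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruddat attached perverse curves to Batyrev's Calabi--Yau threefolds and proved that mirror partners yield mirror Hodge diamonds.
We prove this duality for all nef partitions in all dimensions, without assuming that crepant resolutions exist.
It is a special case of a symmetry that exchanges the number of additional equations with the number of degeneration parameters.
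We also find the form that Ruddat's Euler number identity takes in higher dimensions.
\end{abstract}

\maketitle

\section*{Introduction}
The mirror of a variety of general type is expected to be a singular space carrying a sheaf of vanishing cycles, see \cite{Se11}, \cite{AAK16}, \cite{GKR17}.
Ruddat \cite{Ru17} found such spaces inside the Calabi--Yau threefolds of Batyrev's construction \cite{Ba94}.
He degenerates a surface in the threefold $X$ to the intersection of $X$ with the toric boundary and equips the singular locus of the limit with the vanishing cycles.
The result is called a \emph{perverse curve}.
His main theorem says that it has the Euler number of $X$, computes its Hodge numbers, and shows that they are mirror dual to those of the perverse curve in the mirror $\check X$.
For complete intersections he verifies one example, Schoen's threefold.

We extend all three statements to the whole Batyrev--Borisov construction.
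A nef partition gives a projective toric orbifold $\PP$ of dimension $d$ whose boundary is a sum $E_1+\dots+E_r$ of nef Cartier divisors.
Let $f_{i,0}$ be the equation of $E_i$ and let $f_{i,1},f_{i,2},\dots$ be general sections of $\shO(E_i)$.
Then $X=V(f_{1,1},\dots,f_{r,1})$ is a Calabi--Yau orbifold of dimension $n=d-r$.
For $a,b\in\NN^r$, with $|a|=\sum a_i$, let $\shD_{a,b}\subset\PP\times\AA^{|b|}$ be given by
\begin{equation}\label{family}
f_{i,1}=\dots=f_{i,a_i}=0,\qquad f_{i,0}+t_{i,1}\cdots t_{i,b_i}\,f_{i,a_i+1}=0\qquad(1\le i\le r).
\end{equation}
So $a$ counts additional equations and $b$ counts degeneration parameters.
After a small modification, $\shD_{a,b}\to\AA^{|b|}$ is semistable.
Taking vanishing cycles with respect to all the $t_{i,l}$ gives a shifted perverse sheaf on a projective variety $Z_{a,b}$ of dimension $n-|a|-|b|$.
We call this pair a \emph{perverse variety}.
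By $h^{p,q}(Z_{a,b})$ and $e(Z_{a,b})$ we always mean the Hodge and Euler numbers with coefficients in this sheaf.
Here, and for $X=Z_{0,0}$, twisted sectors are included when there are any, see Def.~\ref{def-hodge}.
The dual nef partition gives $\check X$ and $\check Z_{a,b}$.

\begin{theorem}\label{maintheorem}
Let $X,\check X$ be a Batyrev--Borisov mirror pair of any dimension $n\ge1$ and any codimension $r$. Let $a,b\in\NN^r$ and $m=n-|a|-|b|$.
\begin{enumerate}
\item The Euler number of $X$ is
$$e(X)=\sum_{0\ne c\in\NN^r}(-1)^{|c|-1}e(Z_{c,c}).$$
For $r=1$ this refines to Hodge numbers: for $0\le p,q\le n$,
$$h^{p,q}(X)=\sum_{k\ge1}(-1)^{k-1}h^{p-k,q-k}(Z_{k,k})+(-1)^{\min(p,n-p)}\binom np(\delta_{p,q}+\delta_{p+q,n}).$$
\item Let $K_{a,b}$ be the cone \eqref{Kab} and let $\hat S$ be the centred local $h^*$-polynomial \eqref{Shat}. Then
$$\sum_{p,q}h^{p,q}(Z_{a,b})\,x^{p-q}y^{p+q-m}=\sum_{\Theta}\hat S(\Theta;x)\,\hat S(\Theta^*;y),$$
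where $\Theta$ runs over the faces of $K_{a,b}$ and $\Theta^*$ is the dual face.
In particular, the Hodge numbers depend only on the nef partition and on $a,b$.
\item $h^{p,q}(Z_{a,b})=h^{m-p,q}(\check Z_{b,a})$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Theorems \ref{thm-euler}, \ref{thm-formula} and \ref{thm-duality} in \S\ref{S-proof}.
\end{proof}

Ruddat's setting is $n=3$, $r=1$, $a=b=1$.
A complete intersection threefold contains $r$ perverse curves, obtained by taking for $a=b$ a unit vector.
Each of them satisfies the duality separately, and their Euler numbers add up to $e(X)$.
For $a=b=0$, item (3) is the theorem of Batyrev and Borisov \cite{BB96}, and (2) is the formula of Borisov and Mavlyutov \cite{BM03}.
For $b=0$, $Z_{a,0}$ is an ordinary complete intersection with the constant sheaf, of general type if all $a_i>0$.
Item (3) finds its rotated Hodge diamond in a degeneration of $\check X$.

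The last case is in the spirit of Gross, Katzarkov and Ruddat \cite{GKR17}, who prove such a duality for ample hypersurfaces of non-negative Kodaira dimension in smooth toric varieties, assuming a crepant resolution of the Landau--Ginzburg mirror.
Harder and Lee \cite{HL24} prove a duality for toric Landau--Ginzburg stacks under a convexity condition, and Wang \cite{Wa26} extends it to non-simplicial fans.
These two works concern the irregular Hodge numbers of an entire model, whereas perverse varieties record the vanishing cycles of one fibre.

The proof has two steps.
We first carry out the weight argument of \cite{DK86}, \cite{BB96}, \cite{BM03} over the base $\AA^{|b|}$, using mixed Hodge modules. This gives (2).
It does not yet give (3), because the dual of $K_{a,b}$ is in general not the cone of $\check Z_{b,a}$.
The discrepancy comes from two operations on cones that do not commute.
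The second step, Prop.~\ref{exchange}, shows that the right hand side of (2) does not depend on their order.

\begin{examples}\label{examples}
Details are given in \S\ref{appendix}.
\begin{enumerate}
\item For Batyrev threefolds, Thm.~\ref{maintheorem},\,(1) reads $h^{0,0}(Z_{1,1})=h^{1,1}(X)+3$ and $h^{1,0}(Z_{1,1})=h^{2,1}(X)+3$.
\item The perverse surfaces $Z_{1,1}$ of the sextic fourfold and of its mirror have the diamonds
$$
\begin{array}{ccccc}&&5\\&0&&0\\430&&2460&&430\\&0&&0\\&&5\end{array}
\qquad\qquad
\begin{array}{ccccc}&&430\\&0&&0\\5&&2460&&5\\&0&&0\\&&430\end{array}
$$
Their Euler number is $3330$ while $e(X)=2610$, so the identity $e(Z_{1,1})=e(X)$ fails in dimension four.
The difference is accounted for by the $720$ points of $Z_{2,2}$.
\item The threefold of type $(2,4)$ in $\PP^5$ contains two perverse curves, with $(h^{0,0},h^{1,0})$ equal to $(1,9)$ and $(3,83)$.
The first is a smooth curve of genus nine. The curves in the mirror have $(9,1)$ and $(83,3)$.
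\item For the quartic surface, $Z_{1,0}$ is a smooth curve of genus $33$. Its partner $\check Z_{0,1}$ is the double locus of a degeneration of the mirror quartic into $34$ components.
\end{enumerate}
\end{examples}

\section{Perverse varieties from semistable families}
We work over $\CC$ and use the standard formalism of mixed Hodge modules \cite{Sa88}, \cite{Sa90}: the six operations and their effect on weights, nearby and vanishing cycles, and the relative hard Lefschetz theorem.
All functors are derived, and $\shH^j$ denotes the cohomology modules, which correspond to perverse cohomology.

\subsection{Vanishing cycles}
Let $I$ be an ordered set with $k$ elements and let $A=\AA^I$ have coordinates $t_l$.
By an \emph{orbifold} we mean an equidimensional variety that is analytically locally a quotient of $\CC^N$ by a finite subgroup of $\mathrm{SL}_N$.

\begin{definition}
A projective morphism $t:\shD\to A$ from an orbifold is \emph{semistable} if each point of $t^{-1}(0)$ is the centre of an orbifold chart with a diagonal group in which the $t_l$ are products of pairwise disjoint sets of coordinates.
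Let $Z\subset t^{-1}(0)$ be the set of points for which each of these sets has at least two elements.
It is empty or has dimension $m=\dim\shD-2k$.
\end{definition}

For a function $f$, we normalize vanishing cycles by the triangle $\phi_f\shG\to\shG|_{f=0}\to\psi_f\shG\to$.
Then $\phi_f$ is exact on mixed Hodge modules and commutes with proper direct images.
Let $\Phi$ be the composition of the $\phi_{t_l}$, $l\in I$. The sheaf of the perverse variety $Z$ is
$$\shF_Z=\Phi\QQ_\shD[2k](k),$$
so that $\shF_Z[m]$ is perverse.
For $k=1$ and $\shD$ smooth, this is the sheaf used in \cite{GKR17}, \cite{Ru17}, with the same shifts of degree and Hodge filtration.

Let $\shD_\gamma$ be the sectors of $\shD$, that is, the coarse spaces of the components of its inertia stack \cite{CR04}.
They are rational homology manifolds, projective over $A$, with integral ages.
We have $\shD_\gamma\cong\shD_{\gamma^{-1}}$ and $\dim\shD_\gamma=\dim\shD-\age\gamma-\age\gamma^{-1}$.

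\begin{definition}\label{def-hodge}
The Hodge numbers of the perverse variety are
$$h^{p,q}(Z)=\sum_\gamma\dim\Gr_F^{p-\age\gamma}\HH^{p+q-2\age\gamma}\big(\shD_\gamma,\Phi\QQ_{\shD_\gamma}[2k](k)\big).$$
We put $P(Z;x,y)=\sum h^{p,q}(Z)\,x^{p-q}y^{p+q-m}$ and $e(Z)=\sum(-1)^{p+q}h^{p,q}(Z)$.
\end{definition}
For smooth $\shD$ this is $h^{p,q}(Z)=\dim\Gr_F^p\HH^{p+q}(Z,\shF_Z)$, as in \cite{Ru17}.
The module $\shG_{\gamma,j}=\shH^j(t_*\QQ_{\shD_\gamma})$ is pure of weight $j$, and the properties of $\phi_f$ give
\begin{equation}\label{push}
\HH^j(\shD_\gamma,\Phi\QQ_{\shD_\gamma})=\Phi\shG_{\gamma,j}.
\end{equation}

\begin{lemma}\label{lefschetz}
We have $P(Z;x,y)=P(Z;x,y^{-1})$. If $Z$ is empty then $P(Z;x,y)=0$.
\end{lemma}
\begin{proof}
Let $N=\dim\shD_\gamma$. Relative hard Lefschetz gives $\shG_{\gamma,j}\cong\shG_{\gamma,2N-j}(N-j)$.
By \eqref{push}, the contribution of $\gamma$ to $h^{p,q}$ equals that of $\gamma^{-1}$ to $h^{m-q,m-p}$.
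At a point of $t^{-1}(0)\setminus Z$, some $t_l$ is an invariant coordinate on which the other components of $t$ do not depend.
Every sector is locally a product with this coordinate line, so $\Phi\QQ_{\shD_\gamma}$ vanishes there.
\end{proof}

\subsection{Cohomology and weights}
Let $R$ be the Grothendieck group of mixed Hodge modules on $A$. It is free on the simple modules, hence graded by weight.
The Tate twist $(-1)$ is an operator $\LL$ on $R$ that raises weights by two.
Duality $\DD$ negates weights, and $\DD\LL=\LL^{-1}\DD$.
A variety $t:Y\to A$ has a class $[Y]=[t_!\QQ_Y]\in R$, which is additive under stratifications and satisfies $[Y\times\AA^1]=\LL[Y]$.

For $J\subset I$, let $A_J\subset A$ be the stratum where $t_l\ne0$ exactly for $l\in J$.
For a complex $\shG$, let $\shG_J$ be its stalk at a general point of $A_J$ and set
$$\chi_J(\shG;u)=\sum_{j,p}(-1)^j\dim\Gr_F^pH^j(\shG_J)\,u^p,\qquad \chi=\sum_{J\subset I}(-1)^{|J|}\chi_J.$$
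These are additive functions on $R$. Define an additive map $E:R\to\ZZ[x^{\pm1},y^{\pm1}]$ by
$$E(\alpha)=(-y/x)^w\chi(\alpha;x^2)\quad\hbox{for $\alpha$ of weight $w$}.$$
Thus the exponent of $y$ is the weight, $E(\LL\alpha)=y^2E(\alpha)$, and $E(\alpha)(1,-1)=\chi(\alpha;1)$.
If $Y$ is a variety over $\AA^{I\setminus\{l\}}$ and $t_l$ is the coordinate of a second factor, then
\begin{equation}\label{Gm-rule}
E[Y\times\{0\}]=E[Y],\qquad E[Y\times\Gm]=-E[Y].
\end{equation}
The first equality is clear. For the second, pullback from $\AA^{I\setminus\{l\}}$ to $A$ takes homogeneous classes to homogeneous classes, and $\chi$ vanishes on its image.

\begin{proposition}\label{E-computes}
For a semistable family, put $[\shD]_\orb=\sum_\gamma\LL^{\age\gamma}[\shD_\gamma]$. Then
$$E[\shD]_\orb=y^{\dim\shD}P(Z;x,y).$$
\end{proposition}
\begin{proof}
Call a complex on $A$ \emph{adapted} if, near $0$, its cohomology sheaves are locally constant on the strata $A_J$.
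Let $\shG$ be adapted and $l\notin J$. We claim that $\psi_{t_l}\shG$ is adapted and that $\chi_J(\psi_{t_l}\shG)=\chi_{J\cup\{l\}}(\shG)$.
By d\'evissage we may assume that, near $0$, $\shG$ is the extension by zero of an admissible variation on one stratum $A_{J'}$.
If $l\notin J'$, then $\psi_{t_l}\shG=0$.
Otherwise $\psi_{t_l}\shG$ is the extension by zero of the limit variation on $A_{J'\setminus\{l\}}$, whose Hodge filtration has the same ranks. This proves the claim.

It follows that $\phi_{t_l}\shG$ is adapted with $\chi_J(\phi_{t_l}\shG)=\chi_J(\shG)-\chi_{J\cup\{l\}}(\shG)$. By induction, $\chi_\emptyset(\Phi\shG)=\chi(\shG)$.

In a chart of $\shD_\gamma$ over $0$, each $t_l$ is either zero or a product of coordinates, and no coordinate occurs twice.
So the coordinate strata of the chart map submersively to the strata $A_J$.
As $t$ is proper, Thom's isotopy lemma shows that $t_*\QQ_{\shD_\gamma}$, and hence each $\shG_{\gamma,j}$, is adapted.
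Since $\shG_{\gamma,j}$ has weight $j$, we get
$$E[\shD_\gamma]=\sum_j(-1)^jE(\shG_{\gamma,j})=\sum_{j,p}\dim\Gr_F^p(\Phi\shG_{\gamma,j})\,x^{2p-j}y^j.$$
Now use \eqref{push} and sum over $\gamma$.
\end{proof}

For a regular function $W$ on a variety $Y$ over $A$, we write $[Y,W]=[W^{-1}(0)]-[W^{-1}(1)]$.
Let $V\to Y$ be a vector bundle of rank $j$ and let $f$ be a section of its dual, viewed as a function on $V$, with zero locus $Y_f\subset Y$. Then
\begin{equation}\label{cayley}
[V,W+f]=\LL^j[Y_f,W],
\end{equation}
because over $Y\setminus Y_f$ both level sets are affine bundles of rank $j-1$. This is the Cayley trick of \cite[\S6]{DK86}.

\section{Graded cones}
\subsection{Local $h^*$-polynomials}
\begin{definition}
A \emph{graded cone} is a cone $C$ spanning $\Lambda\otimes\RR$, for a lattice $\Lambda$, together with a homomorphism $\deg:\Lambda\to\ZZ$, such that $C$ is generated by a finite set $\shA$ of lattice points of degree one and by points $\tau_l$, $l\in J(C)$, of degree zero that form part of a basis of $\Lambda$.
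\end{definition}
Each face $\Theta\le C$, including $0$ and $C$, is a graded cone for the lattice in its span.
The quotient $\bar C$ of $C$ by the span of the $\tau_l$ is zero or the cone over a lattice polytope. Its $h^*$-polynomial is
$$S(C;u)=(1-u)^{\dim\bar C}\sum_vu^{\deg v},$$
where $v$ runs over the lattice points of $\bar C$.
Suppose that $C$ is subdivided into graded cones $\sigma$, and call $\sigma$ \emph{interior} if it meets the interior of $C$.
If every interior cone contains all the $\tau_l$, then
\begin{equation}\label{subdivision}
S(C;u)=\sum_{\sigma\text{ interior}}(u-1)^{\dim C-\dim\sigma}S(\sigma;u).
\end{equation}
Indeed, the $\bar\sigma$ are the interior cones of a subdivision of $\bar C$, so the indicator function of $\bar C$ is the sum of theirs with signs $(-1)^{\dim C-\dim\sigma}$.

Stanley's $g$-polynomial of an Eulerian poset $B$ of rank $c$ is $1$ if $c=0$. Otherwise it has degree less than $c/2$ and is determined by
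\begin{equation}\label{g-recursion}
u^cg(B;u^{-1})=\sum_{z\in B}g([\hat0,z];u)\,(u-1)^{c-\operatorname{rk}z}.
\end{equation}
Writing $B^*$ for the opposite poset, we set
\begin{equation}\label{Shat}
\begin{aligned}
\tilde S(C;u)&=\sum_{\Theta\le C}(-1)^{\dim C-\dim\Theta}S(\Theta;u)\,g([\Theta,C]^*;u),\\
\hat S(C;x)&=x^{-\dim C}\tilde S(C;x^2).
\end{aligned}
\end{equation}
When $J(C)=\emptyset$, $\tilde S$ is the local $h^*$-polynomial of \cite{St92}, \cite{BM03}, \cite{KS16}.
By Stanley's inversion formula \cite[Cor.~8.3]{St92}, the definition is equivalent to
\begin{equation}\label{inversion}
S(C;u)=\sum_{\Theta\le C}\tilde S(\Theta;u)\,g([\Theta,C];u).
\end{equation}

Let $I\supset J(C)$. Map the torus $T_C=\Spec\CC[\Lambda]$ to $A$ by $t_l=z^{\tau_l}$ for $l\in J(C)$ and $t_l=0$ otherwise.
Let $W=\sum_{v\in\shA}c_vz^v$ have general coefficients and put
$$\cl C=[T_C,W]\in R.$$
For a face $\Theta$, the class $\cl\Theta$ is formed with the terms of $W$ that lie in $\Theta$.
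The following is a relative version of a result of \cite{BB96}, \cite{BM03}.

\begin{proposition}\label{top-weight}
Let $c=\dim C$. The class $\cl C$ has weights at most $c$. Its component of weight $c$ is
$$\cl C^\pure=\sum_{\Theta\le C}g([\Theta,C]^*;\LL)\,\cl\Theta,$$
and $E\cl C^\pure=y^c\hat S(C;x)$.
\end{proposition}
\begin{proof}
We begin with the weight bound and the reciprocity law
\begin{equation}\label{reciprocity}
\LL^c\,\DD\cl C=\sum_{\Theta\le C}(1-\LL)^{c-\dim\Theta}\cl\Theta.
\end{equation}
If $\jmath$ is the inclusion of the open orbit in a toric variety, then the restriction of $\jmath_*\QQ$ to an orbit of codimension $j$ is constant, with stalk $H^\bullet(\Gm^j)$ of class $(1-\LL)^j$.
If $\deg=0$, then $\cl C=[A_{J(C)}]$ and this remark gives \eqref{reciprocity}. The weight bound holds in this case because $\cl C$ is an alternating sum of classes of coordinate subspaces of dimension at most $c$.

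Now let $\deg\ne0$. The toric variety $V=\Proj\CC[C\cap\Lambda]$ is projective over $A$.
Its orbits are the $O_\Theta=T_\Theta/\Gm$ for the faces $\Theta$ with $\deg|_\Theta\ne0$.
The monomials from $\shA$ generate $\shO_V(1)$. By Bertini, $H=\{W=0\}\subset V$ is transversal to all orbits.
Hence, near a point of $H$, the stratified space $V$ is analytically the product of $H$ and a disc.
Put $H_\Theta=H\cap O_\Theta$. In $T_\Theta$ we have $W^{-1}(0)\cong H_\Theta\times\Gm$ and $W^{-1}(1)\cong O_\Theta\setminus H_\Theta$, so
\begin{equation}\label{class-H}
\cl\Theta=\LL[H_\Theta]-[O_\Theta].
\end{equation}

Let $\shG=\jmath_!\QQ_{O_C}$ and let $\iota:H\to V$ be the inclusion.
By the product structure, $\iota^!\shG$ is the extension by zero of $\QQ_{H_C}(-1)[-2]$. We obtain a triangle
$$t_!\QQ_{H_C}(-1)[-2]\to t_!\QQ_{O_C}\to\shG'\to,\qquad\shG'=(t|_{V\setminus H})_*(\shG|_{V\setminus H}).$$
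The first two terms have weights $\le0$, so $\shH^j\shG'$ has weights $\le j+1$.
As $V\setminus H$ is affine of dimension $c-1$, Artin vanishing gives $\shH^j\shG'=0$ for $j>c-1$.
Thus $\cl C=-[\shG']$ has weights $\le c$.

Next we apply the remark on $\jmath_*\QQ$ to $O_C\subset V$ and, by the product structure, to $H_C\subset H$.
Since $O_C$ and $H_C$ are smooth of dimensions $c-1$ and $c-2$, we find
$$\LL^c\,\DD\cl C=\sum_{\deg|_\Theta\ne0}(1-\LL)^{c-\dim\Theta}\,\LL\big([H_\Theta]-[O_\Theta]\big)=\sum_{\Theta\le C}(1-\LL)^{c-\dim\Theta}\big(\cl\Theta-[T_\Theta]\big).$$
In the last step we used that $\cl\Theta=[T_\Theta]$ if $\deg|_\Theta=0$.
We have $[T_\Theta]=(\LL-1)^{\dim\Theta-|J(\Theta)|}[A_{J(\Theta)}]$.
So \eqref{reciprocity} follows once $\sum_{J(\Theta)=J}(-1)^{\dim\Theta}=0$ for each $J\subset J(C)$.
The faces with $J(\Theta)\supset J$ form an interval of positive rank in the face poset, and the alternating sum over such an interval vanishes. Inclusion-exclusion over $J$ now gives \eqref{reciprocity}.

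Define $\cl C^\pure$ by the formula in the statement. By \eqref{reciprocity} and \eqref{g-recursion},
$$\LL^c\,\DD\cl C^\pure=\sum_{\Theta_1\le\Theta\le\Theta_2}(1-\LL)^{\dim\Theta-\dim\Theta_1}(\LL-1)^{\dim\Theta_2-\dim\Theta}g([\Theta_2,C]^*;\LL)\,\cl{\Theta_1}.$$
The sum over $\Theta$ vanishes unless $\Theta_1=\Theta_2$, so this equals $\cl C^\pure$.
By the degree bound for $g$, the terms of $\cl C^\pure$ with $\Theta\ne C$ have weights $<c$.
Therefore $\cl C^\pure$ has weights $\le c$ and agrees with $\cl C$ in weight $c$. Being fixed by $\LL^c\DD$, it is homogeneous of weight $c$.

It remains to compute $\chi$. The class $\cl\Theta$ has non-zero stalks only along $A_{J(\Theta)}$.
The fibre of $(T_\Theta,W)$ over a general point of this stratum is the torus of $\bar\Theta$ with a general polynomial whose exponents generate $\bar\Theta$.
For a general hypersurface $H'\subset\Gm^j$ whose Newton polytope has dimension $j$ and $h^*$-polynomial $S$, Danilov and Khovanskii \cite[\S4]{DK86} (see also \cite[\S3]{BB96}) show that
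$$u\sum_{i,p}(-1)^i\dim\Gr_F^pH^i_c(H')\,u^p=(u-1)^j-(-1)^jS(u).$$
With \eqref{class-H} this gives $\chi_{J(\Theta)}\cl\Theta=(-1)^{\dim\bar\Theta}S(\Theta;u)$, which also holds for $\bar\Theta=0$.
Hence $\chi\cl\Theta=(-1)^{\dim\Theta}S(\Theta;u)$ and $\chi\cl C^\pure=(-1)^c\tilde S(C;u)$, as required.
\end{proof}

\subsection{Exchanging two operations}\label{S-exchange}
Let $C$ be a graded cone and $a,b\in\NN$.
Given an integral functional $\check e$ with $0\le\check e\le\deg$ on $C$, we form the iterated wedge
$$\sfw^aC=\{(v,k)\in C\times\RR_{\ge0}^a\mid k_1+\dots+k_a\le\check e(v)\}.$$
If $\beta_1,\dots,\beta_a$ are the new basis vectors, then $\sfw^aC$ is generated by the generators $v$ of $C$ and by the $v+\beta_l$ with $\check e(v)=1$.
Given a lattice point $e\in C$ of degree one, we take new basis vectors $\tau_1,\dots,\tau_b$ and form
$$\sfs^bC=C+\RR_{\ge0}\tau_1+\dots+\RR_{\ge0}\tau_b+\RR_{\ge0}\omega,\qquad\omega=e-\tau_1-\dots-\tau_b.$$
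In both cases $\deg$, $e$ and $\check e$ are extended by zero to the new summand, and the result is a graded cone.
Geometrically, $\sfw$ will add equations and $\sfs$ will add parameters.
Direct sums of cones are understood to be direct sums of the lattices as well.

\begin{lemma}\label{local-identities}
Let $\theta$ be a graded cone with a functional $\check e$ as above, and let $a,b\ge1$.
\begin{enumerate}
\item $\hat S$ vanishes on a pyramid $\theta\oplus\RR_{\ge0}v$, where $\deg v\in\{0,1\}$.
\item If $\check e|_\theta\ne0$ and $\deg\omega=\check e(\omega)=1$, then $\hat S(\sfw^a(\theta\oplus\RR_{\ge0}\omega))=\hat S(\sfw^{a-1}\theta)$.
\item If $e\in\theta$ and $\deg e=\check e(e)=1$, then $\hat S(\sfw^a\sfs^b\theta)=\hat S(\sfs^b\sfw^a\theta)$.
\end{enumerate}
\end{lemma}
For cones over polytopes, (1) is \cite[Lem.~4.5]{BN08}, and (2) is a variant of the invariance under Lawrence twists found by Kurylenko and Nill \cite{KN26}.

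\begin{proof}
By Prop.~\ref{top-weight}, for any choice of $\shA$ and general coefficients, $E\cl C$ has degree at most $\dim C$ in $y$, and the coefficient of $y^{\dim C}$ is $\hat S(C;x)$.

(1) We have $E\cl{\theta\oplus\RR_{\ge0}v}=-E\cl\theta$, by \eqref{Gm-rule} if $\deg v=0$ and by \eqref{cayley} if $\deg v=1$. This has degree at most $\dim\theta$.

(2) The torus is $T_\theta\times\Gm^a\times\Gm$, and the function is
$$F+\sum_{l=1}^a\lambda_lF_l+\Big(c_0+\sum_{l=1}^ac_l\lambda_l\Big)z^\omega.$$
Here $F$ is general with exponents in $\shA$, and the $F_l$ are general with exponents in $\shA\cap\{\check e=1\}$.
Let $\alpha_j$ be the class of $T_\theta\times\{\lambda\in\Gm^j\mid c_0+\sum_{l\le j}c_l\lambda_l=0\}$ with the function $F+\sum_{l\le j}\lambda_lF_l$.
Adding the locus $z^\omega=0$ and applying \eqref{cayley} gives
$$\cl{\sfw^a(\theta\oplus\RR_{\ge0}\omega)}+\cl{\sfw^a\theta}=\LL\alpha_a.$$
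In $\alpha_j$, we add the locus $\lambda_j=0$ and eliminate $\lambda_j$ by the linear equation.
The remaining function is general for $\sfw^{j-1}\theta$, so $\alpha_j+\alpha_{j-1}=\cl{\sfw^{j-1}\theta}$.
Since $\alpha_0=0$ and $\dim\sfw^j\theta=\dim\theta+j$, induction shows that $\alpha_a-\cl{\sfw^{a-1}\theta}$ has weights $<\dim\theta+a-1$.
Now compare the components of weight $\dim\theta+a+1$ in the displayed equation.

(3) Write $T_\theta=T'\times\Gm$, where $T'$ has character lattice $\ker\check e$ and $\Gm$ has the coordinate $p_0=z^e$.
Put $p_l=z^{e+\beta_l}$. Both cones have the torus $T'\times\Gm^b\times\Gm^{a+1}$, and its map to $A$ does not involve the $p_l$.
The function for $\sfw^a\sfs^b\theta$ is
$$W=F+\sum_{l=0}^ap_l\Big(F_l+\frac{c_l}{t_1\cdots t_b}\Big),$$
where $F,F_0,\dots,F_a$ are functions on $T'$ and the $F_l$ have a common set of exponents.
The function $W'$ for $\sfs^b\sfw^a\theta$ has the same form with $c_1=\dots=c_a=0$.

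Extend both functions to $Y=T'\times\Gm^b\times\AA^{a+1}$.
The automorphism $p_0\mapsto p_0-\sum_{l\ge1}c_lp_l/c_0$ of $Y$ turns a general $W$ into a general $W'$, so $[Y,W]=[Y,W']$.
Stratify $Y$ by the set of non-zero $p_l$. The stratum $p=0$ contributes equally to both sides.
A stratum with $j+1$ non-zero $p_l$ contributes the class of one of the graded cones
$$\sfw^j\sfs^b\theta,\qquad\sfs^b\sfw^j\theta,\qquad\sfw^j\theta\oplus\RR_{\ge0}\tau_1\oplus\dots\oplus\RR_{\ge0}\tau_b,$$
each of dimension $\dim\theta+j+b$.
Hence $\cl{\sfw^a\sfs^b\theta}-\cl{\sfs^b\sfw^a\theta}$ has weights $<\dim\theta+a+b$.
\end{proof}

Suppose now that both $C$ and its dual $C^\vee$ are graded cones. With $\Theta^*=C^\vee\cap\Theta^\perp$, put
$$P(C;x,y)=\sum_{\Theta\le C}\hat S(\Theta;x)\,\hat S(\Theta^*;y)=P(C^\vee;y,x).$$
A \emph{marking} is a pair of lattice points $e\in C$, $\check e\in C^\vee$ of degree one such that $\check e(e)=1$, $\check e\le\deg$ on $C$, and $e\le\deg$ on $C^\vee$.
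It defines $\sfw$ and $\sfs$ on $C$ and, with the roles of $e$ and $\check e$ exchanged, on $C^\vee$. The definitions give
\begin{equation}\label{ws-dual}
(\sfs^bC)^\vee=\sfw^bC^\vee,\qquad(\sfw^aC)^\vee=\sfs^aC^\vee.
\end{equation}
Every marking of $C$, extended by zero, is a marking of $\sfs^bC$ and of $\sfw^aC$.

\begin{lemma}\label{faces}
The faces of $\sfs^bC$ and their duals are the following, where $\theta\le C$.
\begin{enumerate}
\item If $e\in\theta$: the face $\sfs^b\theta$, with dual $\theta^*$.
\item If $e\notin\theta$: the faces $\theta\oplus\RR_{\ge0}^Q$ for $Q\subsetneq\{\omega,\tau_1,\dots,\tau_b\}$, with dual isomorphic to $\sfw^{b-|Q|}\theta^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sfw^bC^\vee=\{(\nu,k_0,\dots,k_b)\in C^\vee\times\RR_{\ge0}^{b+1}\mid\sum k_l=e(\nu)\}$, so that $k_0,\dots,k_b$ are the pairings with $\omega,\tau_1,\dots,\tau_b$.
The relative interior of a face is specified by the smallest face $\theta^*$ containing $\nu$ and by the set $Q$ of those $k_l$ that vanish.
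All $k_l$ vanish exactly when $e\in\theta$.
The dual face is generated by $\theta$ and $Q$. For proper $Q$ the sum is direct, since $Q$ projects to part of a basis of $\ZZ^b$.
\end{proof}

\begin{proposition}\label{exchange}
For every marking and all $a,b\in\NN$, we have $P(\sfw^a\sfs^bC)=P(\sfs^b\sfw^aC)$.
\end{proposition}
\begin{proof}
We may assume $a,b\ge1$. Apply Lemma~\ref{faces} to $\sfs^a(\sfw^bC^\vee)$ and discard the pyramids by Lemma~\ref{local-identities},\,(1). This gives
$$P(\sfw^a\sfs^bC)=\sum_{\check e|_\Theta=0}\hat S(\Theta;x)\hat S(\sfs^a\Theta^*;y)+\sum_{\check e|_\Theta\ne0}\hat S(\sfw^a\Theta;x)\hat S(\Theta^*;y),$$
where $\Theta$ runs over the faces of $\sfs^bC$. These are again listed in Lemma~\ref{faces}.
If $Q$ contains some $\tau_l$, then $\Theta$ and $\sfw^a\Theta$ are pyramids and contribute nothing.
If $Q=\{\omega\}$, then $\check e|_\Theta\ne0$. In this case $\sfw^a\Theta$ is a pyramid when $\check e\in\theta^*$, and otherwise Lemma~\ref{local-identities},\,(2) applies.
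The remaining faces are the $\sfs^b\theta$ and those with $Q=\emptyset$.
As $e\in\theta$ and $\check e\in\theta^*$ exclude each other, we obtain
\begin{align*}
P(\sfw^a\sfs^bC)={}&\sum_{e\in\theta}\hat S(\sfw^a\sfs^b\theta;x)\,\hat S(\theta^*;y)+\sum_{\check e\in\theta^*}\hat S(\theta;x)\,\hat S(\sfs^a\sfw^b\theta^*;y)\\
&+\sum_{e\notin\theta,\ \check e\notin\theta^*}\Big(\hat S(\sfw^a\theta;x)\,\hat S(\sfw^b\theta^*;y)+\hat S(\sfw^{a-1}\theta;x)\,\hat S(\sfw^{b-1}\theta^*;y)\Big).
\end{align*}
By Lemma~\ref{local-identities},\,(3), we may replace $\sfs^a\sfw^b\theta^*$ by $\sfw^b\sfs^a\theta^*$.
The right hand side is then invariant under exchanging $(C,e,a,x)$ with $(C^\vee,\check e,b,y)$.
So it equals $P(\sfw^b\sfs^aC^\vee;y,x)$, which is $P(\sfs^b\sfw^aC;x,y)$ by \eqref{ws-dual}.
\end{proof}

\section{From nef partitions to semistable families}
\subsection{The Batyrev--Borisov construction}\label{S-BB}
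Let $M,N$ be dual lattices of rank $d$.
A \emph{nef partition} consists of lattice polytopes $\Delta_1,\dots,\Delta_r\subset M_\RR$ with $0\in\Delta_i\ne\{0\}$ whose sum $\Delta$ is reflexive with interior point $0$. We assume $n=d-r\ge1$.
Put $h_i(\nu)=-\min_{\mu\in\Delta_i}\nu(\mu)\ge0$ and $h=\sum h_i$.
The dual nef partition consists of the polytopes $\nabla_i=\{\nu\in N_\RR\mid h_j(\nu)\le\delta_{i,j}\hbox{ for all }j\}$.

Let $e_i$ and $\check e_i$ be dual bases of $\ZZ^r$. Let $K\subset M_\RR\oplus\RR^r$ be the cone generated by the $\Delta_i+e_i$, and $\check K\subset N_\RR\oplus\RR^r$ the cone generated by the $\nabla_i+\check e_i$.
Then $\check K=K^\vee$, see \cite{BB97}, \cite{BN08}.
These cones are graded by $\sum\check e_i$ and $\sum e_i$, and each $(e_i,\check e_i)$ is a marking.
Let $\sfw_i,\sfs_i$ be the corresponding operations.
Since $\check e_j(e_i)=0$ for $i\ne j$, the lists of generators in \S\ref{S-exchange} show that operations with different indices commute.
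For $a,b\in\NN^r$ we define
\begin{equation}\label{Kab}
K_{a,b}=\sfw_1^{a_1}\sfs_1^{b_1}\cdots\sfw_r^{a_r}\sfs_r^{b_r}K,
\end{equation}
and likewise $\check K_{a,b}$.

Let $\Sigma$ be any projective simplicial fan that refines the normal fan of $\Delta$ and whose ray generators $\rho$ satisfy $h(\rho)=1$. Let $\PP$ be its toric variety.
The divisor $E_i$ is the sum of the prime divisors with $h_i(\rho)=1$.
The bundle $\shL_i=\shO(E_i)$ is generated by the $z^\mu$, $\mu\in\Delta_i\cap M$, and $f_{i,0}=z^0$.

We now construct the modification of \eqref{family}.
Let $I=\{(i,l)\mid1\le l\le b_i\}$ and $t_i=\prod_lt_{i,l}$. Let $\RR^I$ have basis $\epsilon_{i,l}$ and coordinates $\xi_{i,l}$.
Subdivide the fan $\Sigma\times\RR_{\ge0}^I$ of $\PP\times A$ into the domains of linearity of the convex functions
$$\tilde h_i(\nu,\xi)=\max\Big(h_i(\nu),\sum_l\xi_{i,l}\Big).$$
Each cone of $\Sigma\times\RR_{\ge0}^I$ is a product over $i$ of simplicial cones, and each factor is cut by at most one hyperplane.
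So the ray generators of the subdivision are the $\rho$, the $\epsilon_{i,l}$, and the $\rho+\epsilon_{i,l}$ with $h_i(\rho)=1$.
Choose a projective simplicial refinement $\tilde\Sigma$ without new rays, for example by star subdivisions at the existing ones, and let $\shP\to A$ be its toric variety.
The integral function $\sum\tilde h_i$ is $1$ on every ray generator. It makes the cones of $\tilde\Sigma$ into graded cones and shows that $\shP$ is an orbifold in our sense.

The function $\tilde h_i$ defines a line bundle $\tilde\shL_i$ on $\shP$, generated by $t_i^{-1}$ and the $z^\mu$ with $\mu\in\Delta_i\cap M$.
Let $\tilde\shD_{a,b}\subset\shP$ be the common zero locus of the sections
\begin{equation}\label{sections}
f_{i,1},\ \dots,\ f_{i,a_i},\ t_i^{-1}+f_{i,a_i+1}\quad\hbox{of }\tilde\shL_i\qquad(1\le i\le r).
\end{equation}
Up to the action of $\mathrm{GL}_{a_i+1}$, these are $a_i+1$ general linear combinations of the generating sections.

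\begin{proposition}\label{semistable}
The map $\tilde\shD_{a,b}\to A$ is semistable, with total space empty or of dimension $n-|a|+|b|$, and
\begin{equation}\label{orb-class}
[\tilde\shD_{a,b}]_\orb=\sum_{\sigma\in\tilde\Sigma}S(\sigma;\LL)\,[\tilde\shD_{a,b}\cap O_\sigma],
\end{equation}
where $O_\sigma$ is the orbit of $\sigma$. We define $Z_{a,b}$ to be its perverse variety.
\end{proposition}
\begin{proof}
By Bertini, $\tilde\shD_{a,b}$ is transversal to all orbits.
Near a point of $O_\sigma$ it is therefore the product of a manifold and the toric chart $\CC^{\dim\sigma}/G_\sigma$.
The $\xi$-component of a ray generator is zero or a basis vector.
So the $t_{i,l}$ are products of disjoint sets of coordinates, up to invariant units that can be absorbed into the coordinates.
Finally, the elements of $G_\sigma$ correspond to the lattice points in the half-open parallelepiped spanned by the generators of $\sigma$, and their ages are the degrees, cf.\ \cite{BD96}.
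The generating polynomial of these degrees is $S(\sigma;u)$.
\end{proof}

To compare with \eqref{family}, let $w_i$ be the fibre coordinate of $\shL_i$ and consider
$$\shT=\{f_{i,0}=t_iw_i\hbox{ for all }i\}\subset\operatorname{Tot}\Big(\bigoplus\shL_i\Big)\times A.$$
This is the toric variety of the cones $\{(\nu,\xi)\mid\nu\in\sigma,\ \xi\ge0,\ \sum_l\xi_{i,l}\le h_i(\nu)\hbox{ for all }i\}$, $\sigma\in\Sigma$, and their faces.
The cones of $\tilde\Sigma$ that contain no $\epsilon_{i,l}$ subdivide this fan without adding rays.
They define an open set $\shP^\circ\subset\shP$ with a small projective modification $\shP^\circ\to\shT$.
On the divisor of $\epsilon_{i,l}$, the sections $z^\mu$ of $\tilde\shL_i$ vanish and $t_i^{-1}$ has no zero. Hence $\tilde\shD_{a,b}\subset\shP^\circ$.
On $\shP^\circ$, the bundle $\tilde\shL_i$ is the pullback of $\shL_i$ and the section $t_i^{-1}$ is $w_i$.
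Thus $\tilde\shD_{a,b}$ is the preimage of $\shD_{a,b}$, embedded in $\shT$ by $w_i=-f_{i,a_i+1}$.

\begin{remark}\label{compare}
The variety $\shP$ is smooth over the smooth locus of $\PP$. Indeed, for $\rho$ in a lattice basis, the vectors $\rho$, $\epsilon_{i,l}$, $\rho+\epsilon_{i,l}$ form a totally unimodular system.
If $n=3$ and $\Sigma$ uses all lattice points with $h=1$, then $X$ avoids the singularities of $\PP$, which have codimension at least four \cite{Ba94}.
For $r=1$, the family $\tilde\shD_{1,1}$ is then a small resolution of the degeneration of surfaces in \cite[\S2]{Ru17}. There are no twisted sectors, and $Z_{1,1}$ is Ruddat's perverse curve.
\end{remark}

\subsection{Proof of Thm.~\ref{maintheorem}}\label{S-proof}
We prove (2) and (3) first, since the refinement in (1) uses the duality.

\begin{theorem}\label{thm-formula}
$P(Z_{a,b};x,y)=P(K_{a,b};x,y)$.
\end{theorem}
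\begin{proof}
Let $Y$ be the total space of $\bigoplus_i(\tilde\shL_i^{-1})^{\oplus(a_i+1)}$ over $\shP$.
It is toric, with fibre coordinates $p_{i,0}=z^{e_i}$ and $p_{i,l}=z^{e_i+\beta_{i,l}}$ for $1\le l\le a_i$.
After a general linear change, the sections \eqref{sections} define a fibrewise linear function $W$ on $Y$ that is a general linear combination of the monomials $p_{i,l}z^\mu$, $\mu\in\Delta_i\cap M$, and $p_{i,l}t_i^{-1}$.
Their exponents are the generators of degree one of $K_{a,b}$.

A cone $\sigma$ of the fan of $Y$ is the direct sum of the graph of the $\tilde h_i$ over a cone of $\tilde\Sigma$ and of some of the rays in the fibre directions.
With coordinates $k_{i,l}$ dual to the $p_{i,l}$, the support of this fan is
$$\{(\nu,\xi,k)\mid\xi\ge0,\ k_{i,l}\ge\tilde h_i(\nu,\xi)\hbox{ for all }i,l\}=K_{a,b}^\vee,$$
and the degree on it is $\sum_ik_{i,0}$.
Since $S$ is unchanged by taking pyramids, $S(\sigma)$ equals the $S$-polynomial of the image of $\sigma$ in $\tilde\Sigma$.
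So \eqref{orb-class} and \eqref{cayley} give
$$\LL^{r+|a|}[\tilde\shD_{a,b}]_\orb=\sum_\sigma S(\sigma;\LL)\,[O_\sigma,W],$$
where $\sigma$ runs over the fan of $Y$.

Let $\sigma$ be an interior cone of the induced subdivision of a face $\Theta^*\le K_{a,b}^\vee$.
Then $O_\sigma$ is the product of $T_\Theta$ and a torus, and both $W$ and $t$ are pulled back from $T_\Theta$. Hence
$$[O_\sigma,W]=(\LL-1)^{\dim\Theta^*-\dim\sigma}\cl\Theta.$$
The generators of degree zero of $K_{a,b}^\vee$ are the unit vectors in the directions $k_{i,l}$ with $l\ge1$.
If such a vector lies in $\Theta^*$, a small multiple of it can be subtracted from any relatively interior point of $\Theta^*$.
So $k_{i,l}>\tilde h_i$ at that point, and the vector lies in $\sigma$.
Thus \eqref{subdivision} applies to $\Theta^*$. Together with \eqref{inversion}, it yields
$$\LL^{r+|a|}[\tilde\shD_{a,b}]_\orb=\sum_{\Theta\le K_{a,b}}S(\Theta^*;\LL)\,\cl\Theta=\sum_{\Theta\le K_{a,b}}\tilde S(\Theta^*;\LL)\,\cl\Theta^\pure.$$
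Apply $E$. By Prop.~\ref{E-computes} and Prop.~\ref{top-weight}, the two ends become $P(Z_{a,b})$ and $P(K_{a,b})$, each multiplied by $y^{d+r+|a|+|b|}$.
\end{proof}

\begin{theorem}\label{thm-duality}
We have $P(Z_{a,b};x,y)=P(\check Z_{b,a};y,x)$ and $h^{p,q}(Z_{a,b})=h^{m-p,q}(\check Z_{b,a})$.
\end{theorem}
\begin{proof}
Operations with different indices commute. We may therefore move the two operations of any one index to the left in \eqref{Kab} and exchange them by Prop.~\ref{exchange}.
Doing this for each index in turn gives
$$P(K_{a,b})=P(\sfs_1^{b_1}\sfw_1^{a_1}\cdots\sfs_r^{b_r}\sfw_r^{a_r}K).$$
By \eqref{ws-dual}, the cone on the right is dual to $\check K_{b,a}$. The first claim now follows from Thm.~\ref{thm-formula}.
By Lemma~\ref{lefschetz} on both sides, this polynomial is invariant under inverting either variable.
Hence $P(Z_{a,b};x,y)=P(\check Z_{b,a};y^{-1},x^{-1})$. Comparing the coefficients of $x^{p-q}y^{p+q-m}$ gives the second claim.
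\end{proof}

Let $\shD^\circ_{a,b}\subset\shD_{a,b}$ be the part over the open torus $T$ of $\PP$. All $t_{i,l}$ are non-zero on it.
The sums below are finite because $\shD_{a,b}$ is empty for $|a|>d$. We use the same sections $f_{i,l}$ in all terms.

\begin{lemma}\label{telescope}
$\displaystyle\sum_{c\in\NN^r}(-1)^{|c|}E[\tilde\shD_{c,c}]_\orb=\sum_{c\in\NN^r}(-1)^{|c|}E[\shD^\circ_{c,c}]$.
\end{lemma}
\begin{proof}
Fix $\sigma\in\Sigma$ and write $t_{i,0}=w_i$.
An orbit $O_Q$ of $\shT$ over $O_\sigma\subset\PP$ is given by choosing, for each $i$ with $h_i|_\sigma\ne0$, the non-empty set $Q_i\subset\{0,\dots,b_i\}$ of those $l$ with $t_{i,l}=0$.
Its cone $\sigma_Q$ is graded by $h$. It consists of the $\nu\in\sigma$ together with decompositions of each such $h_i(\nu)$ into non-negative summands indexed by $Q_i$.
Up to isomorphism it depends only on $\sigma$ and the numbers $|Q_i|$.
By \eqref{orb-class} and \eqref{subdivision}, the part of $[\tilde\shD_{a,b}]_\orb$ over $O_\sigma$ is
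$$\sum_QS(\sigma_Q;\LL)\,[\shD_{a,b}\cap O_Q].$$
For $\sigma=0$ this is $[\shD^\circ_{a,b}]$.

For $\sigma\ne0$, choose $i$ with $h_i|_\sigma\ne0$, and fix the entries of $a$, $b$ and $Q$ at all other indices.
Let $\kappa(j)=S(\sigma_Q;y^2)$ for $|Q_i|=j\ge1$, and let $\kappa(0)=0$.
Let $V_k$ be the variety over $O_\sigma$ defined by the variables and conditions of the other indices, together with $f_{i,1}=\dots=f_{i,k}=0$.
Suppose that $Q_i$ contains exactly $j$ of the numbers $1,\dots,b_i$. Since $w_i=-f_{i,a_i+1}$,
$$\shD_{a,b}\cap O_Q=\begin{cases}V_{a_i+1}\times\Gm^{b_i-j}&\hbox{if }0\in Q_i,\\(V_{a_i}\setminus V_{a_i+1})\times\Gm^{b_i-j}&\hbox{if }0\notin Q_i,\end{cases}$$
where the last factor has the non-zero $t_{i,l}$, $l\ge1$, as coordinates.
Take $a_i=b_i=k$, apply $E$, and sum over $Q_i$. By \eqref{Gm-rule} the result is
$$\sum_{j=0}^k(-1)^{k-j}\binom kj\Big(\kappa(j)E[V_k]+\big(\kappa(j+1)-\kappa(j)\big)E[V_{k+1}]\Big)=\eta_k+\eta_{k+1},$$
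where $\eta_k=E[V_k]\sum_j(-1)^{k-j}\binom kj\kappa(j)$.
We have $\eta_0=0$, and $\eta_k=0$ for $k>d$. So the alternating sum over $k$ vanishes.
\end{proof}

\begin{theorem}\label{thm-euler}
We have $\sum_{c\in\NN^r}(-1)^{|c|}e(Z_{c,c})=0$. If $r=1$, then
$$\sum_{k\ge0}(-1)^kP(Z_{k,k};x,y)=U(x)+U(y),\qquad U(y)=\sum_{p=0}^n(-1)^{\min(p,n-p)}\binom npy^{2p-n}.$$
\end{theorem}
Since $Z_{0,0}=X$, this is Thm.~\ref{maintheorem},\,(1).
\begin{proof}
Evaluate Lemma~\ref{telescope} at $(x,y)=(1,-1)$. By Prop.~\ref{E-computes}, the left side becomes $\sum(-1)^{|c|}e(Z_{c,c})$.
On the right, $(-1)^{|c|}\chi([\shD^\circ_{c,c}];1)$ is the Euler number of a general fibre of $\shD^\circ_{c,c}$.
This fibre is cut out in $T$ by $c_i+1$ general equations with Newton polytope $\Delta_i$ for each $i$.
By Khovanskii's formula \cite{Kh78}, its Euler number is $\int_\PP\prod_i\big(E_i/(1+E_i)\big)^{c_i+1}$.
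Summing the geometric series gives $\int_\PP E_1\cdots E_r$, which is zero because $r<d$.

Now let $r=1$ and $\Xi=\sum_k(-1)^kP(Z_{k,k})$.
Apply \eqref{cayley} to the $k+1$ equations of $\shD^\circ_{k,k}$ in $T\times\Gm^k$, after a general linear change, and stratify the fibre $\AA^{k+1}$ by tori.
This writes $\LL^{k+1}[\shD^\circ_{k,k}]-[T\times\Gm^k]$ as a sum of classes $\cl{\sfw^j\sfs^kK}$ with $j\le k$.
By Prop.~\ref{top-weight}, these have weights at most $d+1+2k=n+2(k+1)$.
As $\dim\tilde\shD_{k,k}=n$, Prop.~\ref{E-computes}, Lemma~\ref{telescope} and \eqref{Gm-rule} give
$$y^n\,\Xi\equiv\sum_{k=0}^dy^{-2k-2}(y^2-1)^d\equiv(y^2-1)^n$$
modulo terms of degree at most $n$ in $y$.
So $\Xi$ and $U(y)$ have the same terms of positive degree in $y$. By Lemma~\ref{lefschetz}, the same holds in negative degree.
By Thm.~\ref{thm-duality} and the same argument for $\check X$, the polynomials $\Xi$ and $U(x)$ have the same terms of non-zero degree in $x$.
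Therefore $\Xi-U(x)-U(y)$ is a constant.

By the first part, $\Xi(1,-1)=0$. Also $U(1)+U(-1)=0$, because $U$ is an odd function for odd $n$ and $U(y)=(y-y^{-1})^n$ for even $n$. So the constant is zero.
\end{proof}

\section{Appendix}\label{appendix}
We verify Examples~\ref{examples}.
For $n=3$, the varieties $Z_{k,k}$ with $k\ge2$ are empty, so (1) follows from Lemma~\ref{lefschetz} and Thm.~\ref{maintheorem},\,(1).

For the sextic in $\PP^5$, all total spaces are smooth by Rem.~\ref{compare}.
A point of $Z_{2,2}$ requires a simplicial cone with two generators $\rho+\epsilon_{1,1}$ and two generators $\rho+\epsilon_{1,2}$, and these must involve at least three different $\rho$.
So it lies over one of the $\binom63\cdot36=720$ points where $f_{1,1}$, $f_{1,2}$ and three coordinates vanish.
There $\shD_{2,2}$ has the local equation $z_1z_2z_3=t_{1,1}t_{1,2}$.
Its resolution has three toric charts, in which $(t_{1,1},t_{1,2})$ have $(3,1)$, $(2,2)$ and $(1,3)$ factors. Hence $Z_{2,2}$ consists of $720$ points, each with a stalk of rank one.
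The sextic has $h^{1,1}=1$, $h^{2,1}=0$, $h^{3,1}=426$ and $h^{2,2}=1752$. For $Z_{1,1}$, Thm.~\ref{maintheorem},\,(1) now gives
$$h^{0,0}=1+4,\qquad h^{1,0}=0,\qquad h^{2,0}=426+4,\qquad h^{1,1}=1752-12+720.$$

For the last two examples we use \cite[\S1.3]{Ru17}.
In a simple normal crossing degeneration of surfaces, let $g$ be the total genus of the double curves, and let $\delta$ be the coboundary from $1$-cochains to $2$-cochains of the dual complex.
Then $h^{0,0}=\dim\ker\delta$ and $h^{1,0}=g+\dim\coker\delta$.

For the threefold of type $(2,4)$, the divisors $E_1$ and $E_2$ consist of two and four coordinate hyperplanes.
Every double curve is of type $(2,4)$ in $\PP^3$ and has genus $9$.
For $E_1$ there is one such curve and no triple point, which gives $(1,9)$.
For $E_2$ there are six curves and $4\cdot8=32$ triple points, and $\delta$ has rank $3$. This gives $(3,54+29)$.
The Euler numbers $-16$ and $-160$ add up to $e(X)=-176$.

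For the quartic, $Z_{1,0}$ is a curve of type $(4,4)$ in $\PP^3$, of genus $33$.
On the mirror side, take a fan that uses all lattice points.
The dual complex of the central fibre is then a triangulated sphere with $34$ vertices, and the double curves are rational.
So $h^{0,0}(\check Z_{0,1})=33$ and $h^{1,0}(\check Z_{0,1})=1$, in agreement with Thm.~\ref{maintheorem},\,(3).

\begin{thebibliography}{GKR17}
\bibitem[AAK16]{AAK16} M.~Abouzaid, D.~Auroux, L.~Katzarkov: \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016), 199--282.
\bibitem[Ba94]{Ba94} V.~Batyrev: \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.
\bibitem[BB96]{BB96} V.~Batyrev, L.~Borisov: \emph{Mirror duality and string-theoretic Hodge numbers}, Invent. Math. 126 (1996), 183--203.
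\bibitem[BB97]{BB97} V.~Batyrev, L.~Borisov: \emph{Dual cones and mirror symmetry for generalized Calabi--Yau manifolds}, in: Mirror Symmetry II, Amer. Math. Soc., 1997, 71--86.
\bibitem[BD96]{BD96} V.~Batyrev, D.~Dais: \emph{Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry}, Topology 35 (1996), 901--929.
\bibitem[BN08]{BN08} V.~Batyrev, B.~Nill: \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math. 452 (2008), 35--66.
\bibitem[BM03]{BM03} L.~Borisov, A.~Mavlyutov: \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003), 355--390.
\bibitem[CR04]{CR04} W.~Chen, Y.~Ruan: \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004), 1--31.
\bibitem[DK86]{DK86} V.~Danilov, A.~Khovanskii: \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986), 925--945.
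\bibitem[GKR17]{GKR17} M.~Gross, L.~Katzarkov, H.~Ruddat: \emph{Towards mirror symmetry for varieties of general type}, Adv. Math. 308 (2017), 208--275.
\bibitem[HL24]{HL24} A.~Harder, S.~Lee: \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.
\bibitem[KS16]{KS16} E.~Katz, A.~Stapledon: \emph{Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory}, Adv. Math. 286 (2016), 181--239.
\bibitem[Kh78]{Kh78} A.~Khovanskii: \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.
\bibitem[KN26]{KN26} V.~Kurylenko, B.~Nill: \emph{Preserving Hodge vectors of lattice polytopes}, arXiv:2602.20765.
\bibitem[Ru17]{Ru17} H.~Ruddat: \emph{Perverse curves and mirror symmetry}, J. Algebraic Geom. 26 (2017), 17--42, arXiv:1309.1803.
\bibitem[Sa88]{Sa88} M.~Saito: \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.
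\bibitem[Sa90]{Sa90} M.~Saito: \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem[Se11]{Se11} P.~Seidel: \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. 20 (2011), 727--769.
\bibitem[St92]{St92} R.~Stanley: \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992), 805--851.
\bibitem[Wa26]{Wa26} H.~Wang: \emph{Stringy irregular Hodge numbers for non-simplicial toric Landau--Ginzburg data}, arXiv:2609.29579.
\end{thebibliography}

\end{document}
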